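\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dc}{\mathcal{D}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\mc}{\mathcal{M}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\zf}{\mathfrak{z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\opn}{\operatorname}
\newcommand{\op}{\oplus}

\title{Theta blocks and the Kodaira dimension of the moduli of
deformation generalised Kummer fourfolds}
\author{Claude}
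\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Dawes on the orthogonal modular varieties attached to hyperk\"ahler fourfolds of generalised Kummer type with a split polarisation of degree $2d$.
  Dawes showed that these varieties, and hence the moduli spaces, are of general type for odd square-free $d>2.5112 \times 10^{29}$ and for prime $d>3468755940829$.
  We reach the same conclusion for every $d \geq 220$, by writing down five canonical forms that define a generically finite map to $\PP^4$.
  The proof needs no analysis of singularities, no volume estimates and no computer.
\end{abstract}

\section{Introduction}\label{introsec}
\subsection{Overview}
Given an even lattice $L$ of signature $(2,n)$, fix one of the two components $\dc_L$ of
\[
\{ [x] \in \PP(L \otimes \CC) \mid (x,x)=0,\ (x, \overline{x})>0 \}
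\]
and write $\opn{O}^+(L)$ for the group of isometries of $L$ that preserve it.
Each subgroup $\Gamma \subset \opn{O}^+(L)$ of finite index gives an \emph{orthogonal modular variety} $\fc(\Gamma) = \dc_L/\Gamma$.
This variety is quasi-projective \cite{BB}, and one can ask whether its smooth projective models are of general type.

The usual way to show that they are, developed in \cite{Kondo, GHSK3, Ma}, is to produce pluricanonical forms from a cusp form of weight less than $n$.
One must check that these forms stay regular on a resolution, which is hard in small dimension.
There is a toroidal compactification with canonical singularities if $n \geq 9$ \cite{GHSK3, Ma}.
Horinaga and Maeda \cite{HM} have recently lowered this bound to $n \geq 6$ and shown that it cannot be lowered further.

Dawes \cite{Dawes} carried the method through for the fourfolds defined by
\[
L = 2U \op \la -6 \ra \op \la -2d \ra
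\]
and the group $\Gamma$ of \eqref{GammaDef} below.
These are the period spaces of deformation generalised Kummer fourfolds with a split polarisation of degree $2d$.
He proved that $\fc(\Gamma)$ is of general type for odd square-free $d>2.5112 \times 10^{29}$ and for prime $d>3468755940829$.
His proof classifies the branch divisors and the non-canonical singularities, resolves the latter, finds a cusp form of weight $3$ by estimating Gauss sums, and bounds the obstructions by Hirzebruch-Mumford volumes.
We know of no other proof.
(For uniruledness results in low degree, see \cite{BBFW}.)

In this paper we show that $\fc(\Gamma)$ is of general type for all $d \geq 220$ (Theorem \ref{gtthm}), which contains the theorem of Dawes.
We work with canonical forms rather than pluricanonical forms.
A cusp form of weight $4$ and character $\det$ defines a canonical form on any smooth projective model of $\fc(\Gamma)$, whatever the branching and singularities may be.
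It is therefore enough to find five such cusp forms whose ratios generate a field of transcendence degree $4$.
We attach a cusp form to each solution of $2d = 2b^2 + c_1^2 + \dots + c_5^2$ with all $c_i>0$, and we choose five solutions for which the leading term of a Jacobian matrix is block triangular and visibly invertible.

The way in which the cusp forms are made is due to Gritsenko.
He used lifts of Jacobi forms of canonical weight to prove the irrationality of moduli spaces of abelian surfaces \cite{GriIrr}, and he showed in \cite{GriRefl} that the lift of a product of eight theta series is the weight $4$ form of Borcherds \cite{BorEnriques}.
Our forms are pull-backs of that one.
Pull-backs of theta products are studied in \cite{CG}, and the device that makes ours cuspidal is that of the \emph{theta quarks} of \cite{GSZ}.
Gritsenko has also announced irrationality results for moduli of polarised generalised Kummer varieties \cite{GriTalk}.
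We have not compared our forms with his, and we claim no priority for the construction in \S\ref{blocksec}.
Our contribution is the independence argument, which turns a supply of canonical forms into a general type result.

\subsection{Structure of the paper}
In \S\ref{modulisec}, we recall the moduli problem and find generators for $\Gamma$.
In \S\ref{formsec}, we state Freitag's criterion and Gritsenko's lifting theorem, which are the only general results on orthogonal modular forms that we use.
In \S\ref{cuspsec}, we construct cusp forms of weight $4$ and compute their first Fourier coefficients.
In \S\ref{indepsec}, we select five of them and prove independence.
The main theorem is deduced in \S\ref{GTsec}.

\section{Moduli of deformation generalised Kummer fourfolds}\label{modulisec}
\subsection{Lattices and orthogonal groups}
We write $U$ for the hyperbolic plane and $\la m \ra$ for the lattice of rank $1$ whose generator has square $m$.
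For an even lattice $\Lambda$ with dual $\Lambda^{\vee}$, the group $\opn{O}^+(\Lambda)$ consists of the isometries preserving the orientation of maximal positive definite subspaces of $\Lambda \otimes \RR$.
In signature $(2,n)$ this agrees with the definition in \S\ref{introsec}.
The elements of $\opn{O}^+(\Lambda)$ acting trivially on $\Lambda^{\vee}/\Lambda$ form the subgroup $\widetilde{\opn{O}}^+(\Lambda)$, and those which in addition have determinant $1$ form $\widetilde{\opn{SO}}^+(\Lambda)$.

\subsection{Deformation generalised Kummer fourfolds}\label{kummersec}
A \emph{deformation generalised Kummer fourfold} is a compact hyperk\"ahler manifold deformation equivalent to a fibre of the summation map $A^{[3]} \rightarrow A$, where $A$ is an abelian surface.
Its second cohomology, with the Beauville-Bogomolov form, is isometric to
\[
M = 3U \op \la -6 \ra.
\]
Let $e_i, f_i$ be isotropic generators of the $i$-th copy of $U$ with $(e_i,f_i)=1$, and let $w$ generate $\la -6 \ra$.
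A polarisation with class $h \in M$ has \emph{degree} $2d=(h,h)$, and it is \emph{split} if $(h,M)=\ZZ$.
The Eichler criterion \cite[Proposition 3.3]{GHSab} shows that the split vectors of degree $2d$ form a single $\opn{O}(M)$-orbit, so we take $h=e_3+df_3$.
With $v = e_3 - df_3$, we have
\begin{equation}\label{ldef}
  L := h^{\perp} = 2U \op \ZZ w \op \ZZ v \cong 2U \op \la -6 \ra \op \la -2d \ra.
\end{equation}
The group $L^{\vee}/L$ is generated by $w^* := w/6$ and $v^* := v/2d$.

Let $\mc_{2d}$ be the moduli space of deformation generalised Kummer fourfolds with a split polarisation of degree $2d$.
We need the next two facts only for Corollary \ref{modulicor}.
First, by \cite{Mongardi, Markman}, the monodromy group is
\[
\opn{Mon}^2(M) = \{ g \in \opn{O}^+(M) \mid gw^* \equiv \det(g) w^* \bmod M \}.
\]
Second, if $\opn{Mon}^2(M,h)$ is the stabiliser of $h$ in this group, the global Torelli theorem identifies each irreducible component of $\mc_{2d}$ with a Zariski open subset of $\dc_L/\opn{Mon}^2(M,h)$ \cite[Theorem 3.10]{Handbook}.

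\subsection{The modular group}
For the rest of the paper $L$ is the lattice \eqref{ldef} and, as in \cite{Dawes},
\begin{equation}\label{GammaDef}
  \Gamma := \{ g \in \opn{O}^+(L) \mid gv^* \equiv v^* \text{ and } gw^* \equiv \det(g) w^* \bmod L \}.
\end{equation}
The first part of the following lemma is in \cite[\S 2]{Dawes}; we include a proof.

\begin{lemma}\label{modgp}
  Restriction to $L$ identifies $\opn{Mon}^2(M,h)$ with $\Gamma$.
  The group $\Gamma$ is generated by $\widetilde{\opn{SO}}^+(L)$ and the reflection $\sigma_w$ in $w$.
\end{lemma}
\begin{proof}
  Extend $g \in \opn{O}(L)$ to $M \otimes \QQ$ by $gh=h$.
  This affects neither the determinant nor the orientation condition.
  We have $M = L + \ZZ f_3$, $f_3 = h/2d - v^*$ and $M \cap (L \otimes \QQ) = L$.
  Hence $g$ preserves $M$ if and only if $gv^* \equiv v^* \bmod L$, and the congruence for $gw^*$ holds modulo $M$ if and only if it holds modulo $L$.
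  This proves the first claim.

  By \eqref{GammaDef}, the elements of $\Gamma$ of determinant $1$ are exactly those of $\widetilde{\opn{SO}}^+(L)$.
  The reflection $\sigma_w \in \opn{O}^+(L)$ has determinant $-1$, fixes $v^*$ and negates $w^*$, so it represents the other coset.
\end{proof}

\section{Modular forms and canonical forms}\label{formsec}
\subsection{Freitag's criterion}
Let $\hc$ be the tube domain
\[
\hc = \{ Z=(\tau, \omega, y, z) \in \CC^4 \mid
\opn{Im} \tau > 0,\ \opn{Im} \tau \opn{Im} \omega > 3 (\opn{Im} y)^2 + d (\opn{Im} z)^2 \}.
\]
We identify $\hc$ with $\dc_L$ by $Z \mapsto [\iota(Z)]$, where
\[
\iota(Z) = e_1 - (\tau \omega - 3y^2 - dz^2) f_1 + \tau e_2 + \omega f_2 + yw + zv.
\]
For $g \in \opn{O}^+(L)$, define $J(g,Z)$ by $g \iota(Z) = J(g,Z) \iota(gZ)$.
A \emph{modular form} of weight $4$ and character $\chi$ for a subgroup $G \subset \opn{O}^+(L)$ of finite index is a holomorphic function $F$ on $\hc$ with
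\[
F(gZ) = \chi(g) J(g,Z)^4 F(Z) \qquad \text{for all $g \in G$}.
\]
Those which vanish at every cusp form the space $S_4(G, \chi)$ of \emph{cusp forms}.
The reflection $\sigma_w$ acts by $y \mapsto -y$, and $J(\sigma_w, Z)=1$.
So, by Lemma \ref{modgp},
\begin{equation}\label{oddforms}
  F \in S_4(\widetilde{\opn{O}}^+(L), 1) \text{ and $F$ is odd in $y$}
  \quad \Longrightarrow \quad
  F \in S_4(\Gamma, \det).
\end{equation}

Let $\widetilde{\fc}(\Gamma)$ be a smooth projective model of $\fc(\Gamma)$ and put $dZ = d\tau \wedge d\omega \wedge dy \wedge dz$.
We recall the following standard result together with its proof.

\begin{lemma}[{Freitag \cite[Kapitel III, \S 2]{Freitag}; see also \cite{GriRefl}}]\label{freitag}
  If $F \in S_4(\Gamma, \det)$ then $F\,dZ$ defines a holomorphic $4$-form on $\widetilde{\fc}(\Gamma)$.
\end{lemma}
\begin{proof}
  As $g^* dZ = \det(g) J(g,Z)^{-4} dZ$, the form $F\,dZ$ is $\Gamma$-invariant.
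  It descends to a holomorphic form $\Omega$ on a smooth dense Zariski open set $V \subset \fc(\Gamma)$ over which $\hc \rightarrow \fc(\Gamma)$ is unramified.
  After shrinking $V$, we may regard it as the complement of a divisor in $\widetilde{\fc}(\Gamma)$.
  Up to a constant, $\int_V \Omega \wedge \overline{\Omega}$ is the Petersson product of $F$ with itself, which is finite because $F$ is a cusp form.
  A square-integrable holomorphic function on the complement of a divisor extends holomorphically across it.
  Applying this to the coefficient of $\Omega$ in local coordinates gives the result.
\end{proof}

\subsection{The Gritsenko lift}
Put $\ee(x) = e^{2 \pi i x}$, $q = \ee(\tau)$ and $r = \ee(\omega)$.
Let $P = \la 6 \ra \op \la 2d \ra$, so that $L = 2U \op P(-1)$.
We regard $\zf = (y,z)$ as a point of $P \otimes \CC$, with $(\zf,\zf) = 6y^2+2dz^2$.

\begin{defn}
  A \textbf{Jacobi cusp form} of weight $4$ for $P$ is a holomorphic function on $\HH \times (P \otimes \CC)$ of the form
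  \[
  \phi(\tau, \zf)
  = \sum_{\substack{n \in \ZZ,\ \ell \in P^{\vee} \\ 2n > (\ell,\ell)}} \alpha(n,\ell)\, q^n \ee((\ell,\zf))
  =: \sum_{n \geq 1} \phi_n(\zf) q^n
  \]
  which satisfies, for all $\nu \in P$,
  \begin{equation}\label{jacobilaws}
    \begin{aligned}
      \phi(-1/\tau, \zf/\tau) & = \tau^4\, \ee \bigl( (\zf,\zf)/2\tau \bigr) \phi(\tau, \zf), \\
      \phi(\tau, \zf + \nu \tau) & = \ee \bigl( -(\nu,\nu)\tau/2 - (\nu,\zf) \bigr) \phi(\tau, \zf).
    \end{aligned}
  \end{equation}
\end{defn}

\begin{thm}[{\cite[Theorem 3.1]{GriLift}, \cite[Theorem 14.3]{BorGrass}}]\label{liftthm}
  If $\phi$ is a Jacobi cusp form of weight $4$ for $P$ then
  \begin{equation}\label{lift}
    \opn{Lift}(\phi) := \sum_{m,n \geq 1} \ \sum_{a \mid \gcd(m,n)} a^3 \phi_{mn/a^2}(a \zf)\, q^n r^m
  \end{equation}
  belongs to $S_4(\widetilde{\opn{O}}^+(L), 1)$.
\end{thm}

In \cite{GriLift}, vanishing at all cusps is proved for maximal lattices.
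For arbitrary lattices it follows from the Fourier expansions in \cite{BorGrass}; the theorem is stated in this generality in \cite[\S 3.2]{Ma}.

\section{Cusp forms of canonical weight}\label{cuspsec}
\subsection{Theta blocks}\label{blocksec}
Jacobi's theta series
\begin{equation}\label{theta}
  \vartheta(\tau, x) = \sum_{\mu \in \frac{1}{2} + \ZZ} (-1)^{\mu - 1/2} q^{\mu^2/2} \ee(\mu x)
\end{equation}
is odd in $x$ and satisfies the classical identities
\begin{equation}\label{thetalaws}
  \begin{aligned}
    \vartheta(-1/\tau, x/\tau) & = -i \sqrt{\tau/i}\ \ee(x^2/2\tau) \vartheta(\tau, x), \\
    \vartheta(\tau, x + m \tau) & = (-1)^m \ee(-m^2 \tau/2 - mx) \vartheta(\tau, x) \qquad (m \in \ZZ).
  \end{aligned}
\end{equation}
We call $(b,c) = (b; c_1, \ldots, c_5) \in \ZZ^6$ \emph{admissible} if $b \geq 0$, all $c_i>0$ and
\[
2b^2 + c_1^2 + \dots + c_5^2 = 2d.
\]
For admissible $(b,c)$, we define the linear map
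\[
x(\zf) = (x_1, \ldots, x_8) := (2y,\ y+bz,\ y-bz,\ c_1 z, \ldots, c_5 z)
\]
and the theta block
\[
\phi_{b,c}(\tau, \zf) := \prod_{i=1}^8 \vartheta(\tau, x_i).
\]

\begin{proposition}\label{cuspprop}
  The function $\phi_{b,c}$ is a Jacobi cusp form of weight $4$ for $P$, and $F_{b,c} := \opn{Lift}(\phi_{b,c})$ belongs to $S_4(\Gamma, \det)$.
\end{proposition}
\begin{proof}
  As $\sum x_i^2 = 6y^2 + 2dz^2$, the map $x$ embeds $P$ isometrically in the Euclidean lattice $\ZZ^8$.
  In particular, $\sum x_i(\nu) \equiv (\nu,\nu) \equiv 0 \bmod 2$ for $\nu \in P$.
  Therefore \eqref{thetalaws} implies \eqref{jacobilaws}.

  By \eqref{theta},
  \[
  \phi_{b,c}(\tau, \zf) = \sum_{\mu \in (\frac{1}{2} + \ZZ)^8} \pm\, q^{\mu \cdot \mu/2} \ee(\mu \cdot x(\zf)).
  \]
  Here $n = \mu \cdot \mu / 2$ is an integer, because each $\mu_i^2/2$ lies in $\frac{1}{8} + \ZZ$.
  We have $\mu \cdot x(\zf) = (\ell, \zf)$, where $x(\ell)$ is the orthogonal projection of $\mu$ to the plane $x(P \otimes \RR)$, and $\ell \in P^{\vee}$ because $\sum x_i$ is even on $P$.
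  Thus $2n - (\ell,\ell)$ is the squared distance from $\mu$ to this plane.
  The plane satisfies $x_1 = x_2 + x_3$, and no point of $(\frac{1}{2} + \ZZ)^8$ does, so $2n > (\ell,\ell)$.
  This proves the first claim.

  The substitution $y \mapsto -y$ sends $(x_1, x_2, x_3)$ to $(-x_1, -x_3, -x_2)$ and fixes the other $x_i$.
  Hence $\phi_{b,c}$ is odd in $y$, and by \eqref{lift} so is its lift.
  The second claim now follows from Theorem \ref{liftthm} and \eqref{oddforms}.
\end{proof}

\subsection{Fourier expansions}\label{fouriersec}
Let $K$ be the field of meromorphic functions of $(y,z) \in \CC^2$.
The series \eqref{lift} is symmetric in $q$ and $r$, so it lies in the formal power series ring $K[[s,p]]$, where
\[
s := q+r, \qquad p := qr.
\]
Let $\mf=(s,p)$ be the maximal ideal of this ring.
We put
\[
S(x) := \ee(x/2) - \ee(-x/2), \qquad C(x) := \ee(x) + \ee(-x), \qquad Y := C(y),
\]
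and we write $O(Y^2)$ for any polynomial in $Y$ of degree at most $2$ whose coefficients are functions of $z$ alone.

\begin{lemma}\label{expansion}
  Let $(b,c)$ be admissible, and put $\beta = C(bz)$ and $\gamma = \sum_{i=1}^5 C(c_i z)$.
  Then
  \[
  F_{b,c}/p \equiv \phi_1 \cdot (1 - As + Bp) \mod \mf^2,
  \]
  where
  \begin{align*}
    \phi_1 & = S(2y)\, (Y - \beta)\, S(c_1 z) \cdots S(c_5 z) \neq 0, \\
    A & = Y^2 + \beta Y + \gamma + 6, \\
    B & = -\beta (\gamma + 8) Y^3 + O(Y^2).
  \end{align*}
\end{lemma}
\begin{proof}
  Write $\phi_{b,c} = \sum \phi_n q^n$.
  By \eqref{lift}, up to terms of degree at least $3$ in $q$ and $r$,
  \[
  F_{b,c}/p = \phi_1 + \phi_2 \cdot (q+r) + \phi_3 \cdot (q^2+r^2) + \bigl( \phi_4 + 8 \phi_1(2\zf) \bigr) qr + \cdots.
  \]
  The omitted terms lie in $\mf^2$, and $q^2+r^2 = s^2-2p$.
  So the congruence holds with
  \begin{equation}\label{AB}
    A = -\phi_2/\phi_1, \qquad B = \bigl( \phi_4 - 2\phi_3 + 8 \phi_1(2\zf) \bigr)/\phi_1.
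  \end{equation}

  Let $t_i = 1 + C(x_i)$.
  Then $S(3x_i) = t_i S(x_i)$ and $S(5x_i) = (t_i^2-t_i-1) S(x_i)$, so \eqref{theta} gives
  \[
  \phi_{b,c} = q \prod_{i=1}^8 S(x_i) \bigl( 1 - t_i q + (t_i^2 - t_i - 1) q^3 + O(q^6) \bigr).
  \]
  Thus $\phi_1 = \prod S(x_i)$, which is as stated because $S(y+bz)S(y-bz) = Y - \beta$.
  If $E_k$ is the $k$-th elementary symmetric function of $t_1, \ldots, t_8$, we also obtain
  \begin{equation}\label{phis}
    \frac{\phi_2}{\phi_1} = -E_1, \qquad
    \frac{\phi_3}{\phi_1} = E_2, \qquad
    \frac{\phi_4}{\phi_1} = -E_3 + \sum_{i=1}^8 (t_i^2 - t_i - 1).
  \end{equation}

  The functions $t_4, \ldots, t_8$ depend only on $z$ and have sum $\gamma+5$.
  From the identity $C(x)C(x') = C(x+x') + C(x-x')$ we get
  \[
  t_1 = Y^2 - 1, \qquad t_2 + t_3 = \beta Y + 2, \qquad t_2 t_3 = Y^2 + \beta Y + \beta^2 - 3.
  \]
  Therefore
  \begin{align*}
    E_1 & = Y^2 + \beta Y + \gamma + 6, \\
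    E_2 & = t_1(t_2+t_3) + O(Y^2) = \beta Y^3 + O(Y^2), \\
    E_3 & = t_1 t_2 t_3 + t_1 (t_2+t_3)(\gamma+5) + O(Y^2) = Y^4 + \beta(\gamma+6) Y^3 + O(Y^2),
  \end{align*}
  and $\sum (t_i^2 - t_i - 1) = t_1^2 + O(Y^2) = Y^4 + O(Y^2)$.
  Lastly,
  \[
  \frac{\phi_1(2\zf)}{\phi_1(\zf)} = \prod_{i=1}^8 C(x_i/2) = Y(Y+\beta) \prod_{i=1}^5 C(c_i z/2) = O(Y^2).
  \]
  Substituting in \eqref{phis} and \eqref{AB} gives the stated values of $A$ and $B$.
\end{proof}

\section{Algebraic independence}\label{indepsec}
Throughout this section we assume that $d \geq 220$.

\subsection{Five cusp forms}
Let $b \in \{0,1\}$ have the same parity as $d$, and let $b' = b+2$.
Take an integer $N$, and three ways of writing $N = k_j^2 + l_j^2$, from the following table.
\[
\begin{array}{|c|c|c|c|c|}
  \hline
  d \bmod 4 & N & (k_0,l_0) & (k_1,l_1) & (k_2,l_2) \\
  \hline
  0 \text{ or } 1 & 325 & (15,10) & (17,6) & (18,1) \\
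  2 \text{ or } 3 & 425 & (16,13) & (19,8) & (20,5) \\
  \hline
\end{array}
\]
In both rows,
\begin{equation}\label{tableprops}
  l_2 < l_1 < l_0 < k_0 < k_1 < k_2
  \qquad \text{and} \qquad
  k_1 + l_1 = k_0 + l_0 - 2.
\end{equation}

\begin{lemma}\label{squares}
  Both $2d - 2b^2 - N$ and $2d - 2b'^2 - N$ are sums of three positive squares.
\end{lemma}
\begin{proof}
  Both numbers are congruent to $3$ modulo $8$.
  They are at least $440 - 18 - 425 = -3$, so they are positive.
  By the three squares theorem \cite[Chapter IV, Appendix]{Serre}, every positive integer congruent to $3$ modulo $8$ is a sum of three squares.
  Reducing modulo $4$ shows that the squares are odd, and hence non-zero.
\end{proof}

Write $2d - 2b^2 - N = a_1^2+a_2^2+a_3^2$ and $2d - 2b'^2 - N = a_1'^2+a_2'^2+a_3'^2$ with $a_i, a_i'>0$.
We define $F_0, F_1, F_2, F_0', F_1' \in S_4(\Gamma, \det)$ to be the forms of Proposition \ref{cuspprop} attached to the admissible tuples
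\begin{equation}\label{fiveforms}
  \begin{array}{lll}
    F_j: & (b;\ k_j, l_j, a_1, a_2, a_3) & \text{for } j=0,1,2, \\[3pt]
    F_j': & (b';\ k_j, l_j, a_1', a_2', a_3') & \text{for } j=0,1.
  \end{array}
\end{equation}

\subsection{The Jacobian}
\begin{proposition}\label{indepprop}
  The functions
  \[
  R_0 = \frac{F_0'}{F_0}, \qquad
  R_1 = \frac{F_1}{F_0}, \qquad
  R_2 = \frac{F_2}{F_0}, \qquad
  R_3 = \frac{F_1 F_0'}{F_0 F_1'}
  \]
  are algebraically independent over $\CC$.
\end{proposition}
\begin{proof}
  By Lemma \ref{expansion}, the corresponding quotients of Fourier series are units of $K[[s,p]]$.
  On clearing denominators, a polynomial relation between the functions $R_i$ gives the same relation between these series, so we may work with the series.

  Put $\beta = C(bz)$ and $\beta' = C(b'z)$.
  For $j=1,2$, put
  \[
  \rho_j = \frac{S(k_j z) S(l_j z)}{S(k_0 z) S(l_0 z)}, \qquad
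  \delta_j = C(k_j z) + C(l_j z) - C(k_0 z) - C(l_0 z),
  \]
  and let $\rho_0 = \prod_{i=1}^3 S(a_i' z)/S(a_i z)$.
  All of these are functions of $z$ alone.
  In Lemma \ref{expansion}, replacing $(k_0,l_0)$ by $(k_j,l_j)$ multiplies $\phi_1$ by $\rho_j$ and adds $\delta_j$ to $\gamma$.
  Hence, modulo $\mf^2$ and with $*$ standing for elements of $K$,
  \begin{align*}
    R_0 & \equiv \rho_0 \frac{Y - \beta'}{Y - \beta} (1 + {*}\,s + {*}\,p), \\
    R_j & \equiv \rho_j \bigl( 1 - \delta_j s - (\beta \delta_j Y^3 + O(Y^2)) p \bigr) \qquad (j=1,2), \\
    F_1'/F_0' & \equiv \rho_1 \bigl( 1 - \delta_1 s - (\beta' \delta_1 Y^3 + O(Y^2)) p \bigr).
  \end{align*}
  Dividing $R_1$ by $F_1'/F_0'$, we find that
  \[
  R_3 \equiv 1 + \varepsilon p, \qquad \text{where } \varepsilon = (\beta' - \beta) \delta_1 Y^3 + O(Y^2).
  \]
  Let $T$ be the matrix with rows $R_i^{-1} (\partial_y R_i, \partial_z R_i, \partial_s R_i, \partial_p R_i)$, and put $\lambda_j = \partial_z \log \rho_j$.
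  Then
  \[
  T \equiv
  \begin{pmatrix}
    \partial_y \log \frac{Y-\beta'}{Y-\beta} & * & * & * \\
    0 & \lambda_1 & -\delta_1 & * \\
    0 & \lambda_2 & -\delta_2 & * \\
    0 & 0 & 0 & \varepsilon
  \end{pmatrix}
  \mod \mf.
  \]

  We check that the three diagonal blocks are invertible.
  Let $z \rightarrow -i\infty$, so that $\zeta := \ee(z) \rightarrow +\infty$.
  By \eqref{tableprops}, $\delta_j \sim \zeta^{k_j}$, and in particular $\delta_1 \neq 0$.
  As $\beta \neq \beta'$, it follows that the first and last diagonal entries are non-zero.
  Next, for $k>0$,
  \[
  \partial_z \log S(kz) = \pi i k \frac{\zeta^k+1}{\zeta^k-1} \longrightarrow \pi i k,
  \]
  so $\lambda_j \rightarrow \pi i (k_j + l_j - k_0 - l_0)$.
  By \eqref{tableprops} again, the determinant of the middle block satisfies
  \[
  \zeta^{-k_2} (\lambda_2 \delta_1 - \lambda_1 \delta_2) \longrightarrow 2 \pi i,
  \]
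  and so is non-zero.
  Therefore $\det T \neq 0$.

  Now suppose that $Q(R)=0$, where $R=(R_0, \ldots, R_3)$ and $Q$ is a non-zero complex polynomial of the least possible degree.
  By minimality, the row vector with entries $R_i \cdot (\partial_i Q)(R)$ is non-zero.
  Applying $\partial_y$, $\partial_z$, $\partial_s$ and $\partial_p$ to the relation shows that its product with $T$ is zero.
  As $K[[s,p]]$ is an integral domain, this contradicts $\det T \neq 0$.
\end{proof}

\section{General type results}\label{GTsec}
\begin{thm}\label{gtthm}
  Let $L$ and $\Gamma$ be as in \eqref{ldef} and \eqref{GammaDef}.
  For every $d \geq 220$, the canonical map of $\widetilde{\fc}(\Gamma)$ is generically finite onto its image, and $\fc(\Gamma)$ is of general type.
  In particular, this holds for all odd square-free $d>2.5112 \times 10^{29}$ and all prime $d>3468755940829$.
\end{thm}
\begin{proof}
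  By Proposition \ref{cuspprop} and Lemma \ref{freitag}, the five forms \eqref{fiveforms} define sections of the canonical bundle of $\widetilde{\fc}(\Gamma)$.
  The function field of the image of the canonical map contains their ratios, and hence $R_0, \ldots, R_3$.
  By Proposition \ref{indepprop}, the image has dimension $4 = \dim \fc(\Gamma)$.
\end{proof}

\begin{cor}\label{modulicor}
  For every $d \geq 220$, each irreducible component of the moduli space $\mc_{2d}$ of deformation generalised Kummer fourfolds with a split polarisation of degree $2d$ is of general type.
\end{cor}
\begin{proof}
  By \S\ref{kummersec} and Lemma \ref{modgp}, each component is birational to $\fc(\Gamma)$.
\end{proof}

\end{document}
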